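# Algebraic and rational uniformization by radicals differ in every genus at least seven

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Curves are smooth, projective, connected and complex unless stated otherwise. A finite map of curves is *solvable* if its monodromy group is solvable. A curve is *rationally uniformized by radicals* (RUR) if it has a solvable map to $\mathbb P^1$. It is *algebraically uniformized by radicals* (AUR) if it is covered by an RUR curve.

**Previous results.** Every curve of genus at most $6$ has gonality at most $4$, so it is RUR. Zariski [Z] proved that a very general curve of genus $g\ge7$ is not RUR, and asked whether it is AUR. To my knowledge, the literature contains only two families of curves that are AUR but not RUR.

- Pirola and Schlesinger [PS] gave a $9$-dimensional family in genus $7$, using curves of Debarre and Fahlaoui [DF].
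- Pirola, Rizzi and Schlesinger [PRS] gave a $10$-dimensional family in genus $9$.

These curves lie on symmetric squares of curves of genus $1$ or $2$, so their Jacobians are not simple.

**New results.** We determine all genera in which the two notions differ.

**Theorem A.** *A curve of genus $g$ that is AUR but not RUR exists if and only if $g\ge7$. More precisely, for every $g\ge7$ there is an irreducible locally closed subvariety $F_g\subset M_g$, defined over $\overline{\mathbb Q}$, such that:*

1. *no curve in $F_g$ is RUR, but each has an RUR cover of degree $5$;*
2. *$\dim F_g\ge\max\{\lfloor (g+9)/2\rfloor,\ 2g-18\}$;*
3. *for $g=7,8$, a very general $C\in F_g$ has $\operatorname{End}J(C)=\mathbb Z$.*

*In particular, there are examples over number fields in every genus $g\geq 7$.*

The main theorem of [PRS] also concerns the following statement of Abramovich and Harris [AH].

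> $S(d,h,g)$: Let $C'\to C$ be a finite map with $g(C)=g$. If $C'$ has a map of degree at most $d$ onto a curve of genus at most $h$, then so does $C$.

For $d=4$, it was known that $S(4,1,7)$ fails [DF] and that $S(4,2,9)$ fails [PRS]. We obtain counterexamples in every larger genus.

**Theorem B.** *For every $g\ge10$ there is a curve of genus $g$ that has no map of degree $2$, $3$ or $4$ onto any curve, but has a double cover with a map of degree $4$ onto a curve of genus $\lceil g/3\rceil-1$. Hence $S(4,h,g)$ is false whenever $g\geq 10$ and $(g-3)/3\le h<g$.*

Zariski's question about the very general curve is not settled here. In genera $7$ and $9$, our dimension bounds are one less than the dimensions of the earlier families.

The basic examples for Theorem A are the classical sextic resolvents of degree $5$ covers $Y\to\mathbb P^1$ with $g(Y)\le6$. To show that they are not RUR, we combine Zariski's count of branch points with a degeneration, in the spirit of [HM], to two elliptic curves meeting in six points.

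## 2. Tools

"Very general" means outside a countable union of proper closed subsets.

### 2.1. Primitive solvable covers

A composite of two covers is solvable if and only if both are. Every solvable map $C\to\mathbb P^1$ of degree greater than $1$ therefore factors as $C\to B\to\mathbb P^1$, where $B$ is RUR and $C\to B$ is primitive and solvable.

The *index* of a permutation of $d$ letters is $d$ minus its number of cycles. We use the following facts from [PS, Propositions 2.1 and 3.1]. A primitive solvable cover has degree $d=p^k$, with $p$ prime. Its group is $\mathbb F_p^k\rtimes G_0$, with $G_0\subset GL_k(\mathbb F_p)$ irreducible. Every branch cycle has index at least $(d-d/p)/2$, and at least $3$ if $d=8$.

**Lemma 1.** *If $g(C)\le8$, a primitive solvable map $C\to\mathbb P^1$ of degree $d\ge6$ has at most $10$ branch points.*

*Proof.* By Riemann–Hurwitz, the indices sum to at most $2d+14$. Suppose there are at least $11$ branch points.

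If $p$ is odd, then $11d/3\le2d+14$. So $d=7$, which gives the contradiction $33\le28$. If $p=2$, then $11d/4\le2d+14$, so $d=8$ or $16$. The case $d=8$ gives the contradiction $33\le30$.

Let $d=16$ and $V=\mathbb F_2^4$. A branch cycle with $8$ fixed points has index $4$, and its linear part is a transvection. Any other branch cycle has at most $4$ fixed points, so it has index at least $6$. Since $9\cdot4+2\cdot6>46$, at most one branch cycle is of the second kind. The product of all branch cycles is $1$, so $G_0$ is generated by transvections.

Choose an abelian normal subgroup $N\ne1$ of $G_0$. By irreducibility $V^N=0$, so a minimal nonzero $N$-submodule $U$ has dimension at least $2$. For a transvection $\tau\in G_0$, the minimal submodule $\tau U$ then meets $U$ nontrivially, so $\tau U=U$. Hence $U=V$.

By Schur's lemma, a nonidentity element centralizing $N$ has no nonzero fixed vector. For $n\in N$, the commutator $[\tau,n]\in N$ is a product of two transvections. It fixes a nonzero vector, so it is trivial. Thus $\tau$ centralizes $N$, which is impossible since $\tau$ fixes a hyperplane. ∎

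### 2.2. Gluing and smoothing

Take a possibly disconnected cover of a curve, an unramified fibre $t=t_0$, and an involution $\tau$ of that fibre. *Gluing by $\tau$* means identifying the points exchanged by $\tau$ to form nodes.

Over a small disc, each glued pair of sheets has equation $z^2=(t-t_0)^2$. Replace each such pair by
$$z^2=(t-t_0)^2-\varepsilon,$$
and leave the cover unchanged outside the disc. This gives a holomorphic family smoothing these nodes. For $\varepsilon\ne0$ there are two new branch points, both with monodromy $\tau$.

### 2.3. Specialization

Let $K$ be an algebraic closure of $\mathbb C((\xi))$. We will consider properties of two kinds:

- having a map of given degree and monodromy group to a curve of given genus;
- having a Jacobian with an endomorphism outside $\mathbb Z$, or with an abelian subvariety of given dimension.

Each property defines a countable union of constructible subsets of $M_g$, compatibly with extension of scalars to $K$. A point in the closure of a constructible set is the limit of an arc in that set. This gives the following principle.

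**(Sp)** *Let $Z\subset\overline M_g$ be irreducible and closed, meeting $M_g$ and containing a stable curve $C_0$. If no smooth curve over $K$ with stable reduction $C_0$ has a given property of the above kinds, then a very general member of $Z$ does not have it.*

**Lemma 2.** *If $C/K$ has a solvable map $f$ to $\mathbb P^1_K$, then the normalization $D$ of any component of its stable reduction is RUR.*

*Proof.* The component defines a valuation $\nu$ of $K(C)$ with residue field $\mathbb C(D)$. Its restriction to $K(f)$ has residue field transcendental over $\mathbb C$. As $K$ is algebraically closed, after an affine change of $f$ this restriction is the Gauss valuation, with residue field $\mathbb C(\bar f)$.

Extend $\nu$ to the Galois closure of $K(C)/K(f)$. Let $\ell$ be the residue field and $G_\nu$ the decomposition group. Inertia is trivial, because the residue characteristic is $0$ and the value group is divisible. So $\ell/\mathbb C(\bar f)$ is Galois with solvable group $G_\nu$, and it contains $\mathbb C(D)$. ∎

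Let $D_1,D_2$ be curves of positive genus. A *$(2,2)$-divisor* on $D_1\times D_2$ is a member of $|L_1\boxtimes L_2|$, where $\deg L_i=h^0(L_i)=2$. It is defined by a tensor in $H^0(L_1)\otimes H^0(L_2)$, and the rank of this tensor determines its form:

- **rank one:** $A_1\times D_2+D_1\times A_2$, with $A_i$ effective of degree $2$;
- **rank two:** $\{\phi_1(p)=\phi_2(q)\}$, with $\phi_i:D_i\to\mathbb P^1$ of degree $2$.

These divisors form a projective family. Therefore lying on some $(2,2)$-divisor is a closed condition on $m$-tuples of points.

**Lemma 3.** *Suppose the stable reduction of $C/K$ has two components, with normalizations $D_1,D_2$ of positive genus. Suppose the components meet in $m\ge6$ nodes, with branches $(p_i,q_i)\in D_1\times D_2$. Let $f:C\to\mathbb P^1_K$ have degree $d$.*

*(a) If $d\le4$, the $m$ points $(p_i,q_i)$ lie on a $(2,2)$-divisor.*

*(b) If $d=5$ and $f$ is solvable, then $D_1\cong D_2$.*

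*Proof.* Assume $d\le5$. Normalize $f$ as in Lemma 2, so that it has nonconstant reduction on $D_1$. Choose a semistable model, dominating the stable model, on which $f$ extends to a morphism to $\mathbb P^1$. The degrees of this morphism on the components of the special fibre sum to $d$. Let $\phi_j$ be the induced map on $D_j$ and $d_j$ its degree. The preimages $T_i$ of the $m$ nodes are connected and pairwise disjoint.

Suppose $\phi_2$ is a constant $\lambda$. At most $d-d_1$ of the $T_i$ carry positive degree. For every other $i$ we have $\phi_1(p_i)=\lambda$, and this holds for at most $d_1$ indices. Hence $m\le d$, a contradiction. So both maps are nonconstant, and $d_1,d_2\ge2$.

(a) We must have $d_1=d_2=2$, and every $T_i$ is contracted. Thus $\phi_1(p_i)=\phi_2(q_i)$ for all $i$.

(b) The valuations of $D_1$ and $D_2$ both extend the Gauss valuation of $K(f)$. In the notation of Lemma 2, they correspond to two orbits of $G_\nu$ on the five sheets, of sizes $d_1$ and $d_2$. Their residue fields are the subfields of $\ell$ fixed by the corresponding point stabilizers.

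The group $G_\nu\subset\mathbb F_5\rtimes\mathbb F_5^*$ is intransitive, so it is conjugate into $\mathbb F_5^*$. It therefore acts freely on every orbit of size greater than $1$. Hence $\mathbb C(D_1)\cong\ell\cong\mathbb C(D_2)$. ∎

### 2.4. Jacobians

Let $C/K$ have stable reduction $C_0$, with dual graph $\Gamma$. Put $\Lambda=H_1(\Gamma,\mathbb Q)$, and let $A$ be the product of the Jacobians of the normalized components. The semiabelian variety $J_0=\operatorname{Pic}^0(C_0)$ is described up to isogeny by its extension class
$$c:\Lambda\longrightarrow A(\mathbb C)\otimes\mathbb Q .$$
This map is induced by sending an oriented edge to the difference of the two branches of the corresponding node. We use two standard facts.

- Semiabelian varieties up to isogeny are anti-equivalent to such maps $c$ [D, §10.2]. An endomorphism of $c$ is a pair $(u,\theta)\in\operatorname{End}(\Lambda)\times\operatorname{End}^0(A)$ with $\theta c=cu$. Here $\operatorname{End}^0=\operatorname{End}\otimes\mathbb Q$.
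- The variety $J_0$ is the semiabelian reduction of $J(C)$ [BLR, Chapter 9]. Hence $\operatorname{End}^0J(C)$ embeds in $\operatorname{End}^0J_0$. An abelian subvariety of $J(C)$ gives an isogeny direct factor of $J_0$ of the same dimension.

## 3. Genus seven and eight

### 3.1. Sextic resolvents

Let $G=PGL_2(\mathbb F_5)\cong S_5$ act on the six points of $\Omega=\mathbb P^1(\mathbb F_5)$. The elements that are even on $\Omega$ form the subgroup $A_5$. So the involutions of cycle type $2^3$ on $\Omega$ are the transpositions of $S_5$, and those of type $2^21^2$ are the double transpositions.

A *resolvent of type $(a,b)$* is a degree $6$ cover $C\to\mathbb P^1$ with monodromy $(G,\Omega)$ whose branch cycles are $a$ involutions of type $2^3$ and $b$ of type $2^21^2$. By Riemann–Hurwitz,
$$2g(C)-2=-12+3a+2b .$$

**Lemma 4.** *If $a+2b\le20$, then $C$ has an RUR cover of degree $5$.*

*Proof.* Let $X$ be the Galois closure, so that $C=X/F$ with $|F|=20$. The curve $Y=X/S_4$ satisfies $2g(Y)-2=-10+a+2b$. Thus $g(Y)\le6$, and $Y$ is RUR.

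The group $F$ is transitive on five letters, so $C'=X/(F\cap S_4)$ has degree $5$ over $C$. The map $C'\to Y$ is a subcover of the $S_4$-cover $X\to Y$, so it is solvable. Hence $C'$ is RUR. ∎

### 3.2. Two stable curves

Choose $\alpha,\beta$ with $0,1,\alpha^2,\beta^2$ distinct. Define
$$E_1:\ y^2=t(t-\alpha^2)(t-\beta^2),\qquad E_2:\ v^2=(s^2-1)(s-\alpha)(s-\beta).$$
Map $E_2$ to the $t$-line by $t=s^2$. Then $E_1\sqcup E_2\to\mathbb P^1$ has degree $6$. It has branching $2^3$ over $0,\infty$, branching $2^21^2$ over $1,\alpha^2,\beta^2$, and no other branching.

Its Galois closure $W$ has degree $8$ and function field $\mathbb C(s,v,v')$, where
$$v'^2=(s^2-1)(s+\alpha)(s+\beta),\qquad y=\frac{svv'}{t-1}.$$
A point $w\in W$ determines points
$$R=(t,y)\in E_1,\qquad P=(s,v)\in E_2,\qquad Q=(-s,v')\in E_2 .$$
Take the point $O$ at infinity as origin of $E_1$, and $(1,0)$ as origin of $E_2$. On both curves, negation changes the sign of the second coordinate. Label an unramified fibre by $\Omega$ as follows:
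$$(R,-R,P,Q,-P,-Q)\longleftrightarrow(\infty,0,1,2,4,3).$$

The Galois group of $W$ is generated by
$$(s,v,v')\mapsto(-s,v',-v)\qquad\text{and}\qquad\kappa:(s,v,v')\mapsto(s,v,-v').$$
These act on the labels by $x\mapsto2x$ and $x\mapsto1/x$. So the monodromy group is $H=\{x\mapsto\lambda x^{\pm1}\}\subset G$, of order $8$.

Consider the following two elements of $G$:
$$\tau(x)=\frac{x-2}{x-1}=(\infty\ 1)(0\ 2),\qquad\tau'(x)=\frac{x+1}{x-1}=(\infty\ 1)(0\ 4)(2\ 3).$$
The maps $x\mapsto\tau(-x)$ and $x\mapsto\tau(1/x)$ are $(\infty\ 1\ 4)(0\ 2\ 3)$ and $(0\ 1\ \infty\ 2\ 3)$. Hence the order of $\langle H,\tau\rangle$ is divisible by $8\cdot3\cdot5$, and $\langle H,\tau\rangle=G$.

Choose $w_1,w_2,w_3\in W$ over distinct unramified values $t_1,t_2,t_3$. Write $R_i,P_i,Q_i$ for the associated points, and label the fibre over $t_i$ using $w_i$. Define a stable curve $C_0$ of genus $g$ in two ways.

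- For $g=7$, glue by $\tau$ in all three fibres. The nodes are $R_i\sim P_i$ and $-R_i\sim Q_i$.
- For $g=8$, glue by $\tau$ over $t_2,t_3$ and by $\tau'$ over $t_1$. The nodes over $t_1$ are $R_1\sim P_1$, $-R_1\sim-P_1$ and $Q_1\sim-Q_1$.

In both cases the two components meet in six nodes.

Smooth the three fibres as in §2.2, with parameters $\varepsilon_1,\varepsilon_2,\varepsilon_3$. When all $\varepsilon_i\ne0$, we obtain resolvents of type $(2,9)$ for $g=7$ and of type $(4,7)$ for $g=8$. Both types satisfy $a+2b\le20$.

Fix a very general choice of $(\alpha,\beta,w_1,w_2,w_3)$. Let $\mathcal H_g$ be the irreducible component of the Hurwitz space containing the nearby smoothings. Let $Z_g\subset\overline M_g$ be the closure of its image, so that $C_0\in Z_g$.

**Lemma 5.** *For $g=7,8$ we have $\dim Z_g\ge8$.*

*Proof.* The parameters $(\alpha,\beta,w_i,\varepsilon_i)$ give a holomorphic map from an $8$-dimensional polydisc to $Z_g$. It suffices to show that the fibre over $C_0$ is finite. Counting nodes shows that all $\varepsilon_i$ vanish on this fibre.

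The invariant $j(E_1)$ determines $\beta/\alpha$ up to finitely many choices. For fixed $\beta/\alpha$, the cross-ratio
$$\frac{(\alpha-1)(\beta+1)}{(\alpha+1)(\beta-1)}$$
is a nonconstant function of $\alpha$. So $j(E_2)$ leaves finitely many choices for $(\alpha,\beta)$. Finally, the nodes determine the divisor classes $[R_i]-[-R_i]$ up to finitely many choices, and hence also the $w_i$. ∎

**Lemma 6.** *The six points of $E_1\times E_2$ given by the nodes joining the components of $C_0$ lie on no $(2,2)$-divisor.*

*Proof.* Fix $\alpha,\beta$. Lying on such a divisor is a closed condition on $(w_1,w_2,w_3)\in W^3$. So it suffices to find one triple for which it fails, and we may use points of ramified fibres.

Let $\infty_\pm\in E_2$ be the points at infinity, where $v/s^2=\pm1$. Take $w_1$ over $t=\infty$ with $v/s^2=1$ and $v'/s^2=-1$. Then $R_1=O$, $P_1=\infty_+$ and $Q_1=-P_1=\infty_-$. In both genera, the six points become
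$$(O,\infty_+),\quad(O,\infty_-),\quad(R_i,P_i),\quad(-R_i,Q_i)\qquad(i=2,3).$$
Choose $w_2,w_3$ over unramified values $t_2,t_3$ separated by each of the three nonconstant functions
$$\psi_e(t)=\frac{(t-\alpha^2)(t-\beta^2)}{(t-e)^2},\qquad e\in\{0,\alpha^2,\beta^2\}.$$

The six second coordinates are distinct, and $O$ is the only repeated first coordinate. So a divisor of rank one contains at most five of the points.

Suppose the points lie on a divisor $\{\phi_1=\phi_2\}$ of rank two. Then $\phi_2(\infty_+)=\phi_2(\infty_-)$, so after a common Möbius transformation we have $\phi_2=s$. Writing $s_i=s(w_i)\ne0$, we get
$$\phi_1(O)=\infty,\qquad\phi_1(\pm R_i)=\pm s_i\quad(i=2,3).$$
In particular $\phi_1$ is not even, so its polar divisor is $O+S$ with $S\ne O$.

The simple pole at $O$ cancels in $\phi_1(R)+\phi_1(-R)$. This sum is therefore a rational function of $t$ of degree at most $1$. It vanishes at $t_2$ and $t_3$, so it is zero.

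Thus $\phi_1$ is odd. It follows that $S=(e,0)$ for some $e\in\{0,\alpha^2,\beta^2\}$, and that $\phi_1=\lambda y/(t-e)$ for a constant $\lambda$. Squaring $\phi_1(R_i)=s_i$ gives $\lambda^2\psi_e(t_i)=1$ for $i=2,3$. This contradicts the choice of $t_2,t_3$. ∎

**Lemma 7.** *We have $\operatorname{End}^0\operatorname{Pic}^0(C_0)=\mathbb Q$.*

*Proof.* By the proof of Lemma 5, the map $(\alpha,\beta)\mapsto(j(E_1),j(E_2))$ is dominant. So $E_1$ and $E_2$ are non-isogenous and have no complex multiplication.

If $mP+nQ$ is constant on $W$ for integers $m,n$, then applying $\kappa$ shows that $mP-nQ$ is constant too. Hence $m=n=0$. Since the $w_i$ are very general, the six points $P_i,Q_i$ are linearly independent in $E_2(\mathbb C)\otimes\mathbb Q$.

Orient the six connecting edges from $E_1$ to $E_2$. An element of $\Lambda$ has coefficients $n_i,n_i'$ on the edges at $R_i,-R_i$, subject to $\sum(n_i+n_i')=0$. For $g=8$ it also has a coefficient $n$ on the loop. For $g=7$, the two components of $c$ are
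$$c_1=-\sum_i(n_i-n_i')R_i,\qquad c_2=\sum_i(n_iP_i+n_i'Q_i).$$
For $g=8$, the first summand of $c_2$ is replaced by $(n_1-n_1')P_1+2nQ_1$. In both cases $c_2$ is injective on $\Lambda$; for $g=8$ this uses the relation $\sum(n_i+n_i')=0$. Also $c_1\ne0$, because $R_2$ is not torsion.

Let $(u,\theta)$ be an endomorphism of $c$. Then $\theta=(\theta_1,\theta_2)\in\mathbb Q^2$ and $c_ju=\theta_jc_j$. Injectivity of $c_2$ gives $u=\theta_2$, and then $c_1\neq0$ gives $\theta_1=\theta_2$. ∎

**Proposition 8.** *For $g=7,8$, a very general $C\in Z_g$ has $\operatorname{End}J(C)=\mathbb Z$ and is not RUR.*

*Proof.* The first assertion follows from Lemma 7, §2.4 and (Sp). In particular $J(C)$ is simple, so $C$ has no map of degree at least $2$ onto a curve of positive genus. If $C$ were RUR, it would therefore have a primitive solvable map to $\mathbb P^1$, of some degree $d$.

The case $d\le4$ is excluded by Lemmas 3(a) and 6 and (Sp). The case $d=5$ is excluded by Lemma 3(b) and (Sp), since $E_1\not\cong E_2$.

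If $d\ge6$, the map has at most $10$ branch points by Lemma 1. Curves with such a map form countably many families, each of dimension at most $10-3=7$. By Lemma 5, a very general member of $Z_g$ lies in none of them. ∎

## 4. Proof of Theorem A

For each $g\ge7$ we construct an irreducible family $\mathcal H_g$ of curves of genus $g$, defined over $\overline{\mathbb Q}$. Writing $Z_g$ for the closure of its image in $\overline M_g$, it will have these properties:

- (i) every member has an RUR cover of degree $5$;
- (ii) a very general member is not RUR;
- (iii) $\dim Z_g\ge\max\{\lfloor(g+9)/2\rfloor,\ 2g-18\}$.

Components of Hurwitz spaces are defined over $\overline{\mathbb Q}$, so §3 settles $g=7,8$.

**Genera $9$ to $14$.** We pass from $g$ to $g+2$, three times starting from each of $7$ and $8$.

Take a resolvent of type $(a,b)$ in $\mathcal H_g$. Split one branch point, whose monodromy in $S_5$ is a double transposition, into two branch points carrying its two commuting factors. The result is a resolvent of type $(a+2,b-1)$ and genus $g+2$. Let $\mathcal H_{g+2}$ be its Hurwitz component. The number $a+2b$ is unchanged, so Lemma 4 gives (i).

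The two factors generate a conjugate of $\{x\mapsto\pm x,\ \pm2/x\}$, which has orbits of sizes $4$ and $2$ on $\Omega$. In a local coordinate $t$, the split cover is the disjoint union of
$$\{z_1^2=t,\ z_2^2=t-\varepsilon\}\qquad\text{and}\qquad\{z^2=t(t-\varepsilon)\}.$$
At $\varepsilon=0$ we obtain a curve with two nodes whose normalization is the original curve.

This construction works over an analytic open subset of $\mathcal H_g$. So the boundary of $Z_{g+2}$ has dimension at least $\dim Z_g$, and it contains a curve whose normalization is not RUR. Lemma 2 and (Sp) give (ii). The inequality $\dim Z_{g+2}\ge\dim Z_g+1$ gives (iii).

**Genera $g\ge15$.** Put $k=g-13$. Take a very general $C\in\mathcal H_7$ and $k$ distinct points on it. Glue the two sheets of $C\sqcup C\to C$ over these points, and smooth as in §2.2. We obtain connected double covers $D\to C$ with $2k$ branch points, so $g(D)=g$. Let $\mathcal H_g$ be the irreducible component containing them in the space of such double covers of members of $\mathcal H_7$.

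If $C'\to C$ is an RUR cover of degree $5$, then $D\times_CC'$ is irreducible, because $2$ and $5$ are coprime. Its normalization has degree $2$ over $C'$ and degree $5$ over $D$. This proves (i). The nodal curve has $C$ as a component, so Lemma 2 and (Sp) give (ii).

The nodal curve determines $C$ and the $k$ points up to finitely many choices. There are also $k$ independent smoothing parameters. As in Lemma 5, we get $\dim Z_g\ge8+2k=2g-18$, which is (iii).

**Passing to a Zariski open set.** We use a theorem of Neubauer [N, Theorems 1.4–1.6], also contained in [NZ, Theorem 1.1]: *for fixed $g\ge2$, primitive solvable maps from curves of genus $g$ to $\mathbb P^1$ have bounded degree.*

**Lemma 9.** *For $g\geq2$, the RUR locus $\mathcal R_g\subset M_g$ is Zariski closed and defined over $\mathbb Q$.*

*Proof.* Let $C$ be RUR of genus $g$. Choose a primitive solvable map $C\to B$ of degree $d$ with $B$ RUR; then $g(B)<g$.

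If $g(B)\ge2$, then $d\le g-1$. If $g(B)=1$, the map is ramified, so $d/4\le2g-2$ by §2.1. If $g(B)=0$, Neubauer's theorem bounds $d$. By induction on the genus, $C$ has a solvable map to $\mathbb P^1$ of degree bounded in terms of $g$.

Hence $\mathcal R_g$ is constructible. By Lemma 2 it is closed. It is invariant under $\operatorname{Aut}(\mathbb C)$, so it is defined over $\mathbb Q$. ∎

By (ii), $Z_g$ is not contained in the closure of $\mathcal R_g$. Let $F_g$ be a nonempty open subset of $Z_g$, defined over $\overline{\mathbb Q}$, which is contained in the image of $\mathcal H_g$ and disjoint from $\mathcal R_g$. It satisfies assertions 1 and 2, and Proposition 8 gives assertion 3. Since every curve of genus at most $6$ is RUR, Theorem A follows. ∎

## 5. Proof of Theorem B

As in [DF] and [PRS], our curves map to a symmetric square. Put
$$h=\lceil g/3\rceil-1\ge3,\qquad b=3h+3-g\in\{0,1,2\}.$$

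**Step 1: construction.** Start with the branch cycles
$$(12),(34),(12),(34),(13),(13),(23),(23).$$
Replace $b$ of the two consecutive pairs $(12),(34)$ by their product. The resulting degree $4$ cover $E\to\mathbb P^1$ has genus $1$ and group $S_4$.

Let $D\to\mathbb P^1$ be the associated degree $6$ cover of unordered pairs of sheets. Each of its $8-b$ branch cycles has index $2$, so $g(D)=3-b\ge1$. The Galois closure $U$ has natural maps $y_j:U\to E$ and $z_{jk}=\{y_j,y_k\}:U\to D$.

Choose very general points $u_1,\dots,u_h\in U$. Add a fifth sheet $\mathbb P^1$, glue it to $E$ at the points $y_4(u_i)$, and smooth as in §2.2. This gives degree $5$ covers $Y\to\mathbb P^1$ with group $S_5$ and $g(Y)=h$.

Let $C$ and $C'$ be the associated curves of unordered and ordered pairs of distinct sheets. Both are connected. The map $C'\to C$ has degree $2$, and $C'\to Y$ has degree $4$.

The transposition $(45)$ exchanges $\{j,5\}$ and $\{j,4\}$ for $j\le3$. Therefore $C$ degenerates to $C_0=E\cup D$, with the $3h$ nodes
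$$y_j(u_i)\sim z_{j4}(u_i)\qquad(1\le i\le h,\ 1\le j\le3).$$
In particular $g(C)=1+(3-b)+3h-1=g$. From now on, take $Y\to\mathbb P^1$ very general in its Hurwitz component.

**Step 2: $C$ has no map of degree at most $4$ to $\mathbb P^1$.** By Lemma 3(a), (Sp) and closedness, it suffices to find one choice of $u_1,u_2,u_3$ whose nine points lie on no $(2,2)$-divisor of $E\times D$.

Label an unramified fibre of $E$ by $1,2,3,4$, and take $y_4(u_i)=i$ for $i\le3$. The nine points are $(j,\{i,j\})$ with $i\le3$ and $j\ne i$.

A divisor of rank two cannot contain the three points $(4,\{i,4\})$, since $\deg\phi_2=2$. A divisor of rank one containing these three must have $4\in A_1$. The remaining six points must then be covered by one first coordinate and two second coordinates. Two second coordinates leave uncovered both $(i,\{i,j\})$ and $(j,\{i,j\})$ for some distinct $i,j\le3$. One first coordinate cannot cover both.

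**Step 3: every nonzero proper abelian subvariety of $J(C)$ has dimension $h$ or $g-h$.** Choose the origin of $E$ so that $y_1+y_2+y_3+y_4=0$. We have $\Lambda=\{(n_{ij})\in\mathbb Q^{3h}:\sum n_{ij}=0\}$. After a sign change on $E$, the extension class of $C_0$ is
$$c(n)=\Big(\sum n_{ij}\,y_j(u_i),\ \sum n_{ij}\,z_{j4}(u_i)\Big).$$

Write $\Lambda=\Lambda'\oplus\Lambda''$. Here $\Lambda'$ is defined by $\sum_jn_{ij}=0$ for all $i$, and $\Lambda''$ by the condition that $n_{ij}=n_i$ is independent of $j$. Their dimensions are $2h$ and $h-1$.

Let $\sigma:J(D)\to E$ be induced by $\{y,y'\}\mapsto y+y'$. Let $\psi:E\to J(D)$ be induced by the correspondence $y_4\mapsto z_{14}+z_{24}+z_{34}$. Then $\sigma\psi=2$. The restrictions of $c$ to $\Lambda'$ and $\Lambda''$ take values, respectively, in
$$A'=\{(\sigma z,z)\}\cong J(D)\qquad\text{and}\qquad A''=\{(-y,\psi y)\}\cong E .$$
Their intersection is finite, since it requires $3y=0$. Thus $\operatorname{Pic}^0(C_0)$ is isogenous to a product of two semiabelian varieties, of dimensions $2h+3-b=g-h$ and $h$.

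We claim that $c$ sends a basis of $\Lambda'$ to points linearly independent over $\operatorname{End}^0A'$, and likewise for $\Lambda''$ and $A''$. For $\Lambda''$ the points are $y_4(u_i)-y_4(u_h)$ with $i<h$, which are very general.

For $\Lambda'$, a relation at very general $u_i$ holds identically on $U^h$. Varying one $u_i$, it gives $\theta_1,\theta_2,\theta_3\in\operatorname{End}J(D)$, not all zero, with $\sum\theta_j=0$ and $\sum\theta_jz_{j4}$ constant on $U$. Applying $(12)$ and subtracting shows that $(\theta_1-\theta_2)(z_{14}-z_{24})$ is constant.

The $1$-forms pulled back by $(\theta_1-\theta_2)z_{14}$ are therefore invariant under the stabilizers of both $\{1,4\}$ and $\{2,4\}$. These stabilizers generate $S_4$, and $U/S_4=\mathbb P^1$, so the forms vanish. Hence $\theta_1=\theta_2$. Similarly $\theta_1=\theta_3$, so all $\theta_j$ vanish. This proves the claim.

By this independence, the equation $\theta c=cu$ on either factor forces $u$ and $\theta$ to be the same rational scalar. So both factors are indecomposable. By Krull–Schmidt, every nonzero proper isogeny direct factor of $\operatorname{Pic}^0(C_0)$ has dimension $h$ or $g-h$. Step 3 now follows from §2.4 and (Sp).

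**Step 4: targets of positive genus.** Suppose $f:C\to B$ has degree $d\in\{2,3,4\}$ and $g(B)>0$. Since $g\ge3h+1$, we have $g(B)\le(g+1)/2<g-h$. Step 3 gives
$$g(B)=h.\tag{$*$}$$

We now adapt an argument from [PRS, Proposition 3.1]. The map $C\to\operatorname{Sym}^2Y$ is birational onto its image. The Abel map $\operatorname{Sym}^2Y\to\operatorname{Pic}^2Y$ is injective away from at most one rational curve. So $C\to\operatorname{Pic}^2Y$ is birational onto its image. The induced map $J(C)\to J(Y)$ is nonzero, and hence surjective by Step 3.

The kernels of $J(C)\to J(Y)$ and $J(C)\to J(B)$ both have dimension $g-h$. Their intersection has dimension at least $g-2h>h$. By Step 3, they have the same identity component $N$.

Consequently $C\to J(C)/N$ is birational onto its image. With compatible base points, this image is a component of the preimage of $B$ under the isogeny $J(C)/N\to J(B)$. So $f$ is étale and Galois, with abelian group.

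Now $d(h-1)=g-1\ge3h$ forces $d=4$. A subgroup of order $2$ then gives an étale double cover from $C$ onto a curve of genus $(g+1)/2>h$. This contradicts $(*)$ applied to that double cover.

Steps 2 and 4 show that $C$ has no map of degree $2$, $3$ or $4$ onto any curve. Together with the maps $C\leftarrow C'\to Y$ of Step 1, this proves Theorem B. ∎

## References

[AH] D. Abramovich and J. Harris, *Abelian varieties and curves in $W_d(C)$*, Compositio Math. 78 (1991), 227–238.

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Springer, 1990.

[D] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974), 5–77.

[DF] O. Debarre and R. Fahlaoui, *Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves*, Compositio Math. 88 (1993), 235–249.

[HM] J. Harris and D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. 67 (1982), 23–88.

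[N] M. Neubauer, *On monodromy groups of fixed genus*, J. Algebra 153 (1992), 215–261.

[NZ] D. Neftin and M. Zieve, *Monodromy groups of indecomposable coverings of bounded genus*, arXiv:2403.17167.

[PS] G. P. Pirola and E. Schlesinger, *A curve algebraically but not rationally uniformized by radicals*, J. Algebra 289 (2005); arXiv:math/0407194.

[PRS] G. P. Pirola, C. Rizzi and E. Schlesinger, *A new curve algebraically but not rationally uniformized by radicals*, Asian J. Math. 18 (2014), 127–142; arXiv:1003.4829.

[Z] O. Zariski, *Sull'impossibilità di risolvere parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali*, Atti Accad. Naz. Lincei Rend. (6) 3 (1926), 660–666.
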